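\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{defn*}{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\mcT}{\mathcal T}
\newcommand{\mcS}{\mathcal S}
\newcommand{\mcC}{\mathcal C}
\newcommand{\mcG}{\mathcal G}
\newcommand{\Th}{\mathsf V}

\title{Minimal Cantor realizations of countable Borel equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that an aperiodic countable Borel equivalence relation is induced by a minimal action on the Cantor space exactly when it is not smooth and is induced by a continuous action on a zero-dimensional $\sigma$-compact Polish space. For universal relations we obtain a criterion in terms of invariant measures. For compressible relations the action can be taken to be a subshift of $2^{\F_2}$, which answers a question of Frisch, Kechris, Shinko and Vidny\'anszky. The minimal action is assembled from Kakutani--Rokhlin partitions, following a method of Ibarluc\'ia and Melleray.
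\end{abstract}
\maketitle

\section{Introduction}

Every countable Borel equivalence relation (CBER) is the orbit relation of a Borel action of a countable group, and a change of topology makes this action continuous on some Polish space. This gives little control over either the space or the dynamics. Say that an action of a countable group \emph{realizes} $E$ if its orbit relation is Borel isomorphic to $E$. Frisch, Kechris, Shinko and Vidny\'anszky \cite{FKSV} study realizations by continuous actions on $\sigma$-compact, locally compact and compact Polish spaces, which may moreover be required to be transitive or minimal. They ask which aperiodic CBERs have realizations of these various kinds.

This paper is about the most demanding kind: when does an aperiodic CBER have a \emph{minimal Cantor realization}, that is, a realization by a minimal action on the Cantor space? Such a relation cannot be smooth \cite[Proposition 3.2.3]{FKSV}. Among hyperfinite relations this is the only restriction.

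\begin{theorem*}[Frisch--Kechris--Shinko--Vidny\'anszky \cite{FKSV}]
Every non-smooth aperiodic hyperfinite CBER is realized by a minimal subshift, of $2^{\F_2}$ if it is compressible and of $2^{\Z}$ otherwise.
\end{theorem*}

Much less is known beyond the hyperfinite case. Denote by $E^{\mathrm{free}}(\Gamma)$ and $E^{\mathrm{ap}}(\Gamma)$ the orbit relations of the shift on $(2^\N)^\Gamma$, restricted respectively to the free part and to the points with infinite orbit.

\begin{theorem*}[Frisch--Kechris--Shinko--Vidny\'anszky \cite{FKSV}]
For every countably infinite group $\Gamma$, the relation $E^{\mathrm{free}}(\Gamma)$ is realized by a subshift of $(2^\N)^\Gamma$. So is $E^{\mathrm{ap}}(\Gamma)$ if $\Gamma$ is finitely generated. Every compressible universal CBER is realized by a minimal subshift of $2^{\F_4}$.
\end{theorem*}

They also find a minimal subshift of $2^{\F_3}$ with universal orbit relation, and leave open whether $2^{\F_2}$ has one.

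The relations in these statements are determined up to isomorphism by a classification theorem or by a universal property, so one suitable example is enough for each. For a general relation one needs a procedure that turns a given action into a minimal one. The closest results in this direction are the minimal models of Downarowicz \cite{D} for $\Z$, of Frej and Huczek \cite{FH} for amenable groups, and of Weiss \cite{W} for a single free ergodic action of an arbitrary group. These keep the acting group, but they are isomorphisms only modulo null sets. Null sets cannot be neglected here, since they may carry all the Borel complexity of the relation.

Our procedure comes from the work of Ibarluc\'ia and Melleray \cite{IM} on dynamical simplices. They construct Kakutani--Rokhlin partitions before there is any dynamics, stack columns with opposite imbalances, and conclude by a separation argument that the resulting homeomorphism has only the prescribed invariant measures. Their stacking relies on a comparison property of clopen sets, \emph{goodness}, which a general action need not have. We stack as far as the given action allows, and correct the remaining imbalance by \emph{padding} the columns with dummy floors. The given space then sits inside a good minimal system as a nowhere dense set of positive measure, and goodness allows us to extend the original generators. This yields our main result.

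\begin{theorem}\label{t:main}
An aperiodic CBER has a minimal Cantor realization if, and only if, it is not smooth and is realized by a continuous action on a zero-dimensional $\sigma$-compact Polish space.
\end{theorem}

Thus, for non-smooth relations and in dimension zero, all the kinds of realization listed above are equivalent. In particular every aperiodic action on the Cantor space is Borel orbit equivalent to a minimal one, and the relations with a minimal Cantor realization are closed under countable direct sums. We also deduce that $E^{\mathrm{free}}(\Gamma)$ and $E^{\mathrm{ap}}(\Gamma)$ have minimal Cantor realizations for every countably infinite $\Gamma$.

For universal relations, compactness of the space can be traded for compactness of the simplex of invariant measures.

\begin{defn*}
A CBER is \emph{tight} if it is a countable direct sum of relations, each realized by a continuous action on a zero-dimensional Polish space whose set of invariant probability measures is compact (possibly empty).
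\end{defn*}

\begin{theorem}\label{t:universal}
An aperiodic universal CBER has a minimal Cantor realization if, and only if, it is tight. This holds whenever it has at most countably many ergodic invariant probability measures.
\end{theorem}

When there are no invariant measures, two generators and two letters suffice.

\begin{theorem}\label{t:compressible}
For a non-smooth compressible CBER $E$, the following are equivalent.
\begin{enumerate}
\item $E$ is realized by a minimal subshift of $2^{\F_2}$.
\item $E$ is realized by a continuous action on a zero-dimensional $\sigma$-compact Polish space.
\item $E$ is Borel bireducible with a relation on a Borel subset of $2^\N$ which is generated by countably many homeomorphisms between compact sets.
\end{enumerate}
In particular, some minimal subshift of $2^{\F_2}$ has a universal orbit relation.
\end{theorem}

We are not able to remove the assumption of dimension zero, except for free actions on finite-dimensional compact spaces (Corollary \ref{c:dimension}). Nor do we decide whether Turing equivalence has a compact realization, another question from \cite{FKSV}.

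\section{Background and notations}

All groups are countable. We write $\cong$ for Borel isomorphism, $\oplus$ for direct sum and $I_\N$ for the relation on $\N$ with one class. Tail equivalence on $2^\N$ is denoted $E_t$, and the shift relation on $2^{\F_2}$ is denoted $E_\infty$. Two Borel sets are \emph{equidecomposable} for $E$ if there is a Borel bijection between them with graph contained in $E$; the restrictions of $E$ to such sets are isomorphic. We use the following known facts.

\begin{itemize}
\item[(B1)] A CBER $E$ is compressible if and only if it has no invariant probability measure \cite{N}, and then $E\cong E\times I_\N$. Bireducible compressible CBERs are isomorphic. If $E|A$ is compressible, then $A$ is equidecomposable with its saturation \cite[\S 2]{DJK}.
\item[(B2)] The relation $E_t$ is hyperfinite, and every non-smooth compressible hyperfinite CBER is isomorphic to it. It embeds in every non-smooth CBER \cite{DJK,HKL}.
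\item[(B3)] The relation $E_\infty$ is universal \cite{DJK}, and every CBER embeds in every universal CBER \cite[Theorem 3.6]{MSS}.
\end{itemize}

\begin{lemma}\label{l:absorb}
Let $H$ be a compressible CBER. If $E$ is non-smooth and $H$ is hyperfinite, or if $E$ is universal, then $E\oplus H\cong E$.
\end{lemma}

\begin{proof}
In the first case let $U=E_t$, and in the second let $U=E_\infty\times I_\N$. Then $U$ embeds in $E$, and by (B1) the restriction of $E$ to the saturation of the image is isomorphic to $U$. So $U$ is a direct summand of $E$. Finally $U\oplus H\cong U$, by (B2) in the first case and (B1) in the second.
\end{proof}

The next lemma is also standard.

\begin{lemma}\label{l:equidec}
Let $A,B$ be Borel sets meeting every class of a CBER $E$. If $\nu(A)=\nu(B)$ for every $\sigma$-finite invariant measure $\nu$, then $A$ and $B$ are equidecomposable.
\end{lemma}

\begin{proof}
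Enumerate a group inducing $E$ and match points of $A$ with points of $B$ greedily. In the resulting Borel partial matching, no class contains both an unmatched point of $A$ and an unmatched point of $B$. Let $S$ be the saturation of the unmatched points of $A$, so that $B\cap S$ is matched with a subset of $A\cap S$.

An invariant probability measure for $E|(B\cap S)$ would extend to a $\sigma$-finite invariant measure $\nu$ on $S$ with $\nu(A)>1=\nu(B)$. Hence $E|(B\cap S)$ is compressible, and $B\cap S$ is equidecomposable with $S$. By the Schr\"oder--Bernstein argument it is equidecomposable with $A\cap S$. The saturation of the unmatched points of $B$ is treated symmetrically, and elsewhere the matching is a bijection.
\end{proof}

We now turn to goodness, a property discovered for minimal homeomorphisms by Glasner and Weiss \cite{GW}. Given an action on a Cantor space $X$, write $A<B$ if $\mu(A)<\mu(B)$ for every invariant probability measure $\mu$, and $A\sim B$ if $\mu(A)=\mu(B)$ for every such $\mu$.

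\begin{defn}
A minimal action of $\Lambda$ on $X$ is \emph{good} if, whenever $A,B$ are clopen with $B\neq\emptyset$ and $A<B$, there is a clopen partition of $A$ whose pieces are moved to disjoint subsets of $B$ by elements of $\Lambda$. We call the union of these subsets a \emph{copy} of $A$.
\end{defn}

The following proposition combines the back-and-forth arguments of \cite{GW} and \cite[\S 2]{IM} with the extension theorem of Knaster and Reichbach \cite{KR}. The closed sets in it may have positive measure.

\begin{prop}\label{p:extension}
Let $\Lambda\curvearrowright X$ be good, and let $h\colon F\to F'$ be a homeomorphism between closed nowhere dense subsets of $X$. Assume that $h(A)\sim A$ for every Borel $A\subseteq F$. Then $h$ extends to a homeomorphism $\hat h$ of $X$ such that $\hat h(x)\in\Lambda x$ for all $x\notin F$.
\end{prop}

\begin{proof}
We may assume $F\ne\emptyset$. The invariant probability measures have full support and form a compact set. By compactness, if $C$ is closed, $O$ is open and nonempty, and $C<O$, then $C'<O'$ for some clopen $C'\supseteq C$ and some nonempty clopen $O'\subseteq O$.

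Call a pair of clopen sets $(U,V)$ \emph{matched} if $U\sim V$ and $h(F\cap U)=F'\cap V\neq\emptyset$. Given such a pair and $\varepsilon>0$, we claim that there are matched pairs $(U_j,V_j)_{j\le r}$ with the following properties:
\begin{itemize}
\item the $U_j$ are disjoint subsets of $U$ of diameter less than $\varepsilon$ which cover $F\cap U$, and the $V_j$ are disjoint subsets of $V$;
\item $V\setminus\bigcup V_j$ is a copy of $U\setminus\bigcup U_j$.
\end{itemize}

To see this, partition $F\cap U$ into nonempty closed sets $F_1,\dots,F_r$ of diameter less than $\varepsilon$. Choose a clopen partition $(V'_j)$ of $V$ with $F'\cap V'_j=h(F_j)$. As $F'$ is nowhere dense, $F_j<V'_j$. So we can choose disjoint clopen sets $U_j$ of diameter less than $\varepsilon$ with $F_j\subseteq U_j\subseteq U$ and $U_j<V'_j$.

Next we partition $D=U\setminus\bigcup U_j$ into clopen sets $D_j$ satisfying
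\[\mu(D_j)=\mu(V'_j)-\mu(U_j)\]
for all invariant $\mu$. If there is no invariant measure, any partition will do. Otherwise, removing a copy of $U_j$ from $V'_j$ leaves a clopen set $D'_j$ with the required positive measures, and $\sum_j\mu(D'_j)=\mu(D)$. By goodness we can place disjoint copies $D_1,\dots,D_{r-1}$ of $D'_1,\dots,D'_{r-1}$ in $D$, and we let $D_r$ be the rest.

Since $F$ is nowhere dense, $F_j<U_j$, and therefore $D_j<V'_j\setminus F'$. Thus $V'_j\setminus F'$ contains a copy of $D_j$. Taking for $V_j$ the complement of this copy in $V'_j$ proves the claim.

Start from $(X,X)$, and apply the claim to all current pairs, alternately for $h$ and for $h^{-1}$, with $\varepsilon$ tending to $0$. The maps that define the successive copies combine into a bijection $X\setminus F\to X\setminus F'$ which is locally given by elements of $\Lambda$. Together with $h$ they define a bijection $\hat h$ of $X$ mapping $U$ onto $V$ for each pair $(U,V)$ that occurs. The diameters of these sets tend to $0$, so $\hat h$ is also continuous at the points of $F$.
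\end{proof}

This is already enough to handle the case without invariant measures.

\begin{prop}\label{p:compressible}
Let $E$ be an equivalence relation on a Borel set $Y\subseteq 2^\N$, generated by countably many homeomorphisms between compact subsets of $Y$. Then there is a compressible hyperfinite $H$ such that $(E\times I_\N)\oplus H$ is realized by a minimal subshift of $2^{\F_2}$.
\end{prop}

\begin{proof}
Thompson's group $\Th$ acts on $2^\N$ by prefix replacements. This action is good, has no invariant probability measure, and induces $E_t$. By Mycielski's theorem \cite[19.1]{K} some Cantor set meets each $E_t$-class at most once, and such a set is nowhere dense. We may assume that it contains $Y$.

Extend the generators of $E$ by Proposition \ref{p:extension}, and let $\hat E$ be the relation generated by $\Th$ and the extensions. On the $E_t$-saturation of $Y$ it is isomorphic to $E\times I_\N$. On the complement it coincides with $E_t$, and we let $H$ be this part.

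For each extension $g$ and each clopen $U$ with $gU\cap U=\emptyset$, consider the involution that exchanges $U$ and $gU$ via $g$. Enumerate these involutions as $(\tau_n)$, repeating the identity if necessary. Define a continuous involution $\tau$ by $\tau(0^{n+2}1x)=0^{n+2}1\tau_n(x)$, fixing all other points. Then $\Th$ and $\tau$ generate $\hat E$.

Let $b\in\Th$ cyclically permute the prefixes $01,10,11$. Every nontrivial element of $\Th$ belongs to a generating pair \cite{DH}, so $\Th=\langle a,b\rangle$ for some $a$. As $b$ and $\tau$ commute, $(b\tau)^3=\tau$, whence $\langle a,b\tau\rangle=\langle\Th,\tau\rangle$. This gives a minimal action of $\F_2$ inducing $\hat E$. The $\Th$-translates of the cylinder $[0]$ separate points, so the action is conjugate to a subshift of $2^{\F_2}$.
\end{proof}

\section{Construction of a padded system}

This section and the next are devoted to the following statement.

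\begin{theorem}\label{t:technical}
Let $\Gamma$ act continuously on a zero-dimensional locally compact Polish space $L$. Let $Y\subseteq L$ be an invariant $\sigma$-compact set in which all orbits are infinite, and let $E$ be the orbit relation on $Y$. Assume that the cone $\mcC$ of invariant Radon measures on $L$ which are carried by $Y$ is vaguely closed. Then $E\oplus H$ has a minimal Cantor realization for some compressible hyperfinite $H$.
\end{theorem}

If $E$ is compressible, this follows from Proposition \ref{p:compressible} and (B1). So we fix from now on a probability measure $\mu_0\in\mcC$. Write $|\mu|=\mu(L)$ and
\[K=\{\mu\in\mcC\colon|\mu|\le1\}.\]
This set is vaguely compact. It is stable under normalization and under restriction to invariant Borel sets. We will use Dini's argument in the following form.

\begin{itemize}
\item[(D)] Let $\varphi_j(\mu)=\int u_j\,d\mu$, with $u_j$ continuous and compactly supported. Suppose that $c\ge 0$ and that, for each $\mu\in K$, the sequence $\varphi_j(\mu)$ decreases to a limit which is at most $c|\mu|$. Then for every $\delta>0$ there is $j$ such that $\varphi_j(\mu)\le(c+\delta)|\mu|$ for all $\mu\in K$.
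\end{itemize}
Indeed, the compact sets $\{\varphi_j\ge c+\delta\}$ decrease to the empty set, so one of them is empty, and it remains to normalize $\mu$.

To have room for padding we work in $L\times\N$, identifying $L$ with $L\times\{0\}$. The product $\tilde\Gamma$ of $\Gamma$ with the group of finitely supported permutations of $\N$ acts on this space, and induces $E\times I_\N$ on $Y\times\N$. Each $\mu\in K$ is extended to $L\times\N$ as its product with counting measure. Functions on a subset of $L\times\N$ are extended by $0$.

\begin{defn}
A \emph{column} consists of a nonempty compact open set $B\subseteq L$, its \emph{base}, and elements $\gamma_1,\dots,\gamma_{h-1}$ of $\tilde\Gamma$ such that the \emph{floors} $B,\gamma_1B,\dots,\gamma_{h-1}B$ are disjoint. The \emph{fiber} of $x\in B$ is $(x,\gamma_1x,\dots,\gamma_{h-1}x)$.

A \emph{KR-partition} is a finite family of disjoint columns. Its \emph{support} is the union of their floors, and its \emph{base} is the union of their bases.
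\end{defn}

We may \emph{cut} a column along a clopen partition of its base. If an element of $\Gamma$ maps the base of one column onto the base of another, we may \emph{stack} the second on top of the first. Finally, we may put a \emph{new floor} $B\times\{j\}$ on top of a column with base $B$, where $j\ge1$ has not been used before.

For a continuous integer-valued function $f$ on the support of $\mcT$, let $f_\mcT(x)$ be the sum of $f$ along the fiber of $x$ when $x$ is in the base, and $0$ otherwise. For $\mu\in K$ and any invariant Borel set $S\subseteq L$ we have
\[\int_S f_\mcT\,d\mu=\int_{S\times\N}f\,d\mu .\]
Cutting and stacking never increase $\int f_\mcT^+\,d\mu$, $\int f_\mcT^-\,d\mu$ or the measure of the base. The next lemma replaces the two refinement propositions of \cite[\S 3]{IM}, and requires no goodness.

\begin{lemma}\label{l:stack}
Let $\mcT$ be a KR-partition.
\begin{enumerate}
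\item For every $\delta>0$, we can cut and stack $\mcT$ so that its base has measure at most $\delta|\mu|$ for all $\mu\in K$.
\item For every $f$ as above, there are an invariant Borel set $S\subseteq L$ and KR-partitions $\mcS_j$, obtained successively from $\mcT$ by cutting and stacking, such that for all $\mu\in K$
\[\int f_{\mcS_j}^+\,d\mu\ \searrow\ \int_{S\times\N}f\,d\mu,\qquad
\int f_{\mcS_j}^-\,d\mu\ \searrow\ -\int_{(L\setminus S)\times\N}f\,d\mu .\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Enumerate the pairs $(U,\gamma)$ with $U\subseteq L$ compact open, $\gamma\in\Gamma$ and $U\cap\gamma U=\emptyset$. At the step corresponding to $(U,\gamma)$, put the fiber of $\gamma x$ on top of the fiber of $x$ whenever $x\in U$ and both points lie in the current base. This takes finitely many cuts and stackings. The bases decrease, and their intersection meets each orbit at most once. As the orbits in $Y$ are infinite, this intersection is null for every $\mu\in K$. Now apply (D) with $c=0$.

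(2) Let $(\gamma_j)$ list each element of $\Gamma$ infinitely often. Set $\mcS_0=\mcT$ and write $f_j=f_{\mcS_j}$. To obtain $\mcS_{j+1}$, stack the fibers of $x$ and $\gamma_jx$ whenever $f_j(x)<0<f_j(\gamma_jx)$. Put at the bottom the one where $|f_j|$ is larger, or that of $x$ in case of a tie. These pairs are disjoint, and again finitely many cuts and stackings suffice.

The rule ensures that $f_j^+$ and $f_j^-$ decrease pointwise, and that $|f_j|$ strictly decreases at both points of a stacked pair. Hence $f_j$ is eventually constant at each point, with limit $f_\infty$ say. No orbit contains both a point where $f_\infty<0$ and a point where $f_\infty>0$, since these would be stacked at some late step. Let $S$ be the saturation of $\{f_\infty>0\}$. Then
\[\lim_j\int f_j^+\,d\mu=\int_Sf_\infty\,d\mu=\lim_j\int_Sf_j\,d\mu=\int_{S\times\N}f\,d\mu,\]
and the computation for $f_j^-$ is the same.
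\end{proof}

\begin{defn}
A KR-partition $\mcT'$ \emph{extends} $\mcT$ if each column of $\mcT'$ is divided into \emph{segments} of consecutive floors, as follows. Each segment is assigned a \emph{type}, which is a column of $\mcT$ of the same height, and is of one of two kinds.
\begin{itemize}
\item In a \emph{genuine} segment, the fibers are fibers of the type. The genuine segments cover the support of $\mcT$.
\item A \emph{dummy} segment is disjoint from the support of $\mcT$.
\end{itemize}
A \emph{block} for $\mcT$ is a finite list of columns of $\mcT$ in which every column appears. A \emph{copy} of the block is a run of dummy segments whose types form this list.
\end{defn}

Let $\mcG$ be the countable set of continuous, compactly supported functions $g\colon L\to\Z$ such that $\int g\,d\mu_0>0$ and $\int g\,d\mu\ge0$ for all $\mu\in K$. Let $(g_n)$ list each element of $\mcG$ infinitely often. Choose compact open sets $L_n$ increasing to $L$ such that $L_n$ contains the support of $g_n$; in particular $\mu_0(L_0)>0$. Fix a compatible metric on $L\times\N$.

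\begin{prop}\label{p:towers}
There are KR-partitions $\mcT_n$ with supports $W_n=L_n\sqcup P_n$, where $P_n\cap L=\emptyset$, and blocks $\beta_n$ for $\mcT_n$, with the following properties.
\begin{enumerate}
\item The columns of $\mcT_0$ have even height. The floors of $\mcT_n$ have diameter at most $2^{-n}$, and $g_n$ is constant on each of them.
\item $\mcT_{n+1}$ extends $\mcT_n$. Its dummy segments are grouped into copies of $\beta_n$, and each column contains at least one copy.
\item For $k\le n$, the proportion of the floors listed in $\beta_n$ that are not contained in $W_k$ is at most $\mu_0(W_n\setminus W_k)/\mu_0(W_n)+2^{-n}$.
\item In each column of $\mcT_{n+1}$, the values of $g_n$ on the floors of the types of all the segments have a nonnegative sum.
\item There is $c_n<1$ such that, for all $\mu\in K$,
\[\mu(P_n)\le c_n|\mu|\quad\text{and}\quad\mu(P_{n+1})\ge\mu(L_n)-2^{-n}.\]
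\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma \ref{l:stack}(1) with $\delta=1/2$ to the column whose only floor is $L_0$. Put a new floor on each column of odd height, and cut so as to satisfy (1). This defines $\mcT_0$, with $c_0=1/2$.

Suppose that $\mcT_n$ has been built. Let $t$ be large, and let $\beta_n$ list each column $\lfloor t\mu_0(B)\rfloor+1$ times, where $B$ is its base. As $t\to\infty$, the frequencies of the floors in $\beta_n$ become proportional to their $\mu_0$-measures. We may thus fix $t$ so that (3) holds and the sum of $g_n$ over the floors listed in $\beta_n$ is positive, hence at least $1$. Let $\ell$ be the number of these floors. Set
\[q=2^n,\qquad f=(q-1)1_{L_n}-q1_{P_n},\qquad c=\max(c_n,1-1/q),\]
and pick $\delta>0$ so that $c_{n+1}:=c+(3\ell+1)\delta<1$.

We cut and stack $\mcT_n$ to obtain a KR-partition $\mcS$, with base $B_\mcS$, such that for all $\mu\in K$
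\begin{equation}\label{e:three}
\int (g_n)_\mcS^-\,d\mu\le\delta|\mu|,\qquad
\mu(P_n)+\frac1q\int f_\mcS^+\,d\mu\le(c+\delta)|\mu|,\qquad
\mu(B_\mcS)\le\delta|\mu| .
\end{equation}
Each inequality survives further stacking, so we can arrange them in turn. For the first, apply Lemma \ref{l:stack}(2) to $g_n$. The restriction of $\mu$ to $L\setminus S$ belongs to $K$, so the integrals of the negative parts tend to $0$, and (D) applies. For the second, apply the same lemma to $f$. The left-hand side decreases to
\[\mu\big(P_n\setminus(S\times\N)\big)+(1-1/q)\,\mu(L_n\cap S)\le c_n\,\mu(L\setminus S)+(1-1/q)\,\mu(S)\le c|\mu|,\]
and (D) applies again. The third is Lemma \ref{l:stack}(1).

The columns of $\mcS$ are made of genuine segments. The function
\[N=1+(g_n)_\mcS^-+\big\lfloor f_\mcS^+/(q\ell)\big\rfloor\]
is constant on the base of each of them. On top of each column we put $N$ copies of $\beta_n$, made of new floors.

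It remains to bring in $L_{n+1}\setminus L_n$, if this set is nonempty. View it as a column with one floor, and cut and stack it until the base has measure at most $\delta|\mu|$. Put fewer than $\ell$ new floors on each resulting column, to make its height a multiple of $\ell$. Then divide these columns into copies of $\beta_n$, so that they consist entirely of dummy segments. Finally, cut all the columns to satisfy (1). The result is $\mcT_{n+1}$.

Property (2) is clear. Property (4) holds because every copy of $\beta_n$ contributes at least $1$ to the sum, and $N\ge(g_n)_\mcS^-$. By \eqref{e:three},
\[\mu(P_{n+1})\le\mu(P_n)+\ell\int_{B_\mcS}N\,d\mu+\ell\delta|\mu|\le\big(c+(3\ell+1)\delta\big)|\mu| .\]
In the other direction $\ell N\ge f_\mcS/q$ on $B_\mcS$, so
\[\mu(P_{n+1})\ge\mu(P_n)+\frac1q\int f\,d\mu=(1-2^{-n})\mu(L_n).\]
This proves (5).
\end{proof}

Let $W=\bigcup_nW_n$. It contains $L$, and (5) gives
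\begin{equation}\label{e:mass}
\mu(W)=2|\mu|\qquad\text{for all }\mu\in K.
\end{equation}

We now pass to the limit. Project the floors of $\mcT_{n+1}$ onto those of $\mcT_n$ by sending the $i$-th floor of a segment to the $i$-th floor of its type. Let $X$ be the inverse limit of these finite sets. A point $z\in X$ is thus a sequence of floors $z_n$, and for a floor $A$ of $\mcT_n$ we write $[A]=\{z\colon z_n=A\}$. Every floor has both a genuine and a dummy preimage, so $X$ is a Cantor space.

For $m\ge n$, each column of $\mcT_m$ is divided into runs that project onto columns of $\mcT_n$. Permuting the floors within the columns of $\mcT_n$, and performing the same permutations in all these runs, defines a finite group $\Lambda_n$ of homeomorphisms of $X$. These groups increase. Let $\Lambda$ be their union and $R$ its orbit relation, which is hyperfinite. (It is tail equivalence for the Bratteli diagram whose vertices are the columns and whose edges are the segments.)

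\begin{prop}\label{p:good}
The action of $\Lambda$ on $X$ is minimal and good.
\end{prop}

\begin{proof}
Every column of $\mcT_{n+1}$ contains segments of all types, so every $\Lambda_{n+1}$-orbit meets $[A]$ for each floor $A$ of $\mcT_n$. This gives minimality.

For goodness we use the argument of \cite{GW}. Let $A<B$ be clopen. For large $n$, every $\Lambda_n$-orbit has fewer points in $A$ than in $B$. Otherwise the uniform measures on offending orbits would accumulate at an invariant measure giving $A$ at least as much mass as $B$. For large $n$ both sets are also unions of cylinders of level $n$, so some element of $\Lambda_n$ maps $A$ into $B$.
\end{proof}

Say that $z$ is \emph{genuine at level $n$} if $z_{n+1}$ lies in a genuine segment, and \emph{dummy at level $n$} otherwise. In the first case $z_{n+1}\subseteq z_n$, and in the second $z_{n+1}\cap W_n=\emptyset$. Consequently, for $k\le n$,
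\begin{equation}\label{e:genuine}
z_n\subseteq W_k\iff z\text{ is genuine at all the levels }k,\dots,n-1 .
\end{equation}

For $x\in W$, let $\iota(x)$ be the point $z$ such that $x\in z_n$ for all large $n$. Since the diameters of the floors vanish, $\iota$ is injective. It maps $W_k$ homeomorphically onto the set of points that are genuine at all levels $n\ge k$. This set is closed, and it is nowhere dense because every floor has a dummy preimage.

A fiber of $\mcT_n$ stays inside a genuine segment at every later stage, so $\iota$ maps it onto a $\Lambda_n$-orbit. Thus $\iota(W)$ is $\Lambda$-invariant. Moreover, each $R$-class in $\iota(W)$ meets $\iota(L)$ and is the image of a subset of one $\tilde\Gamma$-orbit.

\section{Padding creates no new invariant measures}

To extend the elements of $\Gamma$ to $X$, we need them to preserve all $\Lambda$-invariant measures. We also need these measures to ignore the points of $X$ that do not come from $Y$. Fix a $\Lambda$-invariant probability measure $m$ on $X$.

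\begin{prop}\label{p:carried}
The measure $m$ is carried by $\iota(W)$.
\end{prop}

\begin{proof}
By \eqref{e:mass}, the numbers $\eta_k=(2-\mu_0(W_k))/\mu_0(W_0)+2^{-k}$ tend to $0$. For all $n\ge k$, they bound the proportion in Proposition \ref{p:towers}(3).

Fix $k<p$. For $k\le n<p$, let $A_n$ be the set of $z$ for which $n$ is the largest dummy level below $p$. The part of a column of $\mcT_p$ that lies in $W_{n+1}$ is made of slices of entire columns of $\mcT_{n+1}$. Its floors corresponding to $A_n$ are those that lie in the dummy segments of these slices, so they are grouped into copies of $\beta_n$. The cylinders given by the floors of one column all have the same $m$-measure. Therefore
\[m(\{z\in A_n\colon z_n\not\subseteq W_k\})\le\eta_k\,m(A_n).\]

By \eqref{e:genuine}, a point with at least two dummy levels in $[k,p)$ belongs to one of the sets on the left. As the $A_n$ are disjoint, such points have measure at most $\eta_k$. Letting $p$ and then $k$ tend to infinity, we see that almost every point has finitely many dummy levels. Such a point lies in $\iota(W)$.
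\end{proof}

Let $\nu$ be the probability measure on $W$ defined by $\nu(A)=m(\iota(A))$.

\begin{prop}\label{p:measures}
The measure $\nu$ is the restriction to $W$ of an element of $K$.
\end{prop}

\begin{proof}
Let $g\in\mcG$. For each $n$ with $g_n=g$, let $\hat g_n(z)$ be the value of $g$ on the floor $z_n$. By Proposition \ref{p:towers}(4), the sum of $\hat g_n$ over any $\Lambda_{n+1}$-orbit is nonnegative, so $\int\hat g_n\,dm\ge0$. For $x\in W$ we have $\hat g_n(\iota(x))=g(x)$ for all large such $n$. Proposition \ref{p:carried} and dominated convergence give $\int g\,d\nu\ge0$.

Let $\mu$ be the restriction of $\nu$ to $L$, and suppose that $\mu\notin\mcC$. Since $\mcC$ is a closed convex cone, the Hahn--Banach theorem provides a continuous, compactly supported real function $u$ with $\int u\,d\mu<0$ and $\int u\,d\mu'\ge0$ for all $\mu'\in\mcC$. Let $U$ be a compact open set containing $L_0$ and the support of $u$. Choose a locally constant, rational-valued function $u'$ with
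\[u+\varepsilon1_U\le u'\le u+2\varepsilon1_U .\]
A positive multiple of $u'$ belongs to $\mcG$, and $\int u'\,d\mu<0$ if $\varepsilon$ is small. This contradicts the first paragraph. Hence $\mu\in\mcC$, and $\mu\in K$ because $|\mu|\le1$.

Finally, the map from the base of a column to one of its floors is given by an element of $\tilde\Gamma$, and $\iota$ transforms it into the restriction of an element of $\Lambda$. So it preserves both $\mu$ and $\nu$. These measures agree on the bases, hence on $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:technical}]
Write $Y$ as a union of compact sets $Y_k$. For $\gamma\in\Gamma$, the map $\iota\gamma\iota^{-1}\colon\iota(Y_k)\to\iota(\gamma Y_k)$ is a homeomorphism between closed nowhere dense sets. By Proposition \ref{p:measures} it preserves every $\Lambda$-invariant probability measure. Extend all these maps using Propositions \ref{p:extension} and \ref{p:good}, and let $\hat E$ be the orbit relation of the group generated by $\Lambda$ and the extensions.

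Then $\hat E$ is generated by $R$ and the pairs $(\iota(y),\iota(\gamma y))$ with $y\in Y$. Set $W_Y=W\cap(Y\times\N)$. The set $X_Y=\iota(W_Y)$ is $\hat E$-invariant, and $\iota$ is an isomorphism from $(E\times I_\N)|W_Y$ to $\hat E|X_Y$. Outside $X_Y$, the relation $\hat E$ equals $R$. By Propositions \ref{p:carried} and \ref{p:measures}, it has no invariant probability measure there.

The padding has doubled all masses, so we keep only half of $X$. Let $X^*$ be the clopen set of those $z$ for which $z_0$ has even position in its column. The columns of $\mcT_0$ have even height, so $X^*$ contains exactly half of each $\Lambda_n$-orbit, and an element of $\Lambda_0$ exchanges it with its complement. The restriction $H$ of $\hat E$ to $X^*\setminus X_Y$ is therefore hyperfinite and compressible.

Let $W^*=W_Y\cap\iota^{-1}(X^*)$. This set meets every class of $E\times I_\N$. If $\lambda$ is a $\sigma$-finite invariant measure for $E\times I_\N$, then
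\[2\lambda(W^*)=\lambda(W_Y)=2\lambda(Y).\]
The second equality is \eqref{e:mass} when $\lambda(Y)$ is finite, and follows from $Y\subseteq W_Y$ otherwise. By Lemma \ref{l:equidec}, $W^*$ is equidecomposable with $Y$. Hence $\hat E|X^*\cong E\oplus H$.

The classes of $\hat E|X^*$ are dense in the Cantor space $X^*$. This relation is induced by the countable group generated by the involutions that exchange two disjoint clopen subsets of $X^*$ via an element of the group inducing $\hat E$. So it is induced by a minimal action.
\end{proof}

\section{The main theorems and some consequences}

\begin{proof}[Proof of Theorem \ref{t:main}]
Necessity was recalled in the introduction. Conversely, let $E$ be non-smooth, aperiodic, and induced by a continuous action on a zero-dimensional $\sigma$-compact Polish space. In any nonempty closed invariant subset, the points with a compact relative neighborhood form an invariant, relatively open set, which is nonempty by Baire's theorem. Removing these sets transfinitely exhausts the space in countably many steps.

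The space is thus a countable disjoint union of invariant locally compact subspaces. Their topological sum $L$ has the same Borel sets. Apply Theorem \ref{t:technical} with $Y=L$, and then Lemma \ref{l:absorb}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:universal}]
A relation realized on the Cantor space is tight. Conversely, let $E$ be aperiodic, universal and tight. Let $Y_n$ be the Polish spaces given by the definition, with compact sets $K_n$ of invariant probability measures. By Prokhorov's theorem there is an invariant $\sigma$-compact set $Y'_n\subseteq Y_n$ that carries all the measures of $K_n$. The relation $E$ is compressible outside $Y'=\bigsqcup Y'_n$, so two applications of Lemma \ref{l:absorb} give
\[E\cong E\oplus(E_\infty\times I_\N)\cong (E|Y')\oplus(E_\infty\times I_\N).\]

Embed $Y_n$ equivariantly in a zero-dimensional compact metrizable space $Z_n$, namely the Stone space of a countable invariant algebra of clopen sets that forms a basis. The invariant measures on $Z_n$ carried by $Y'_n$ are the multiples of the elements of $K_n$, together with $0$, and they form a closed cone. Theorem \ref{t:technical} thus applies to
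\[L=\Big(\bigsqcup Z_n\Big)\sqcup(2^{\F_2}\times\N),\qquad Y=Y'\sqcup(2^{\F_2}\times\N),\]
with the free product of the groups involved. Lemma \ref{l:absorb} removes $H$.

If $E$ has countably many ergodic measures, the ergodic decomposition splits it into countably many pieces, each with at most one invariant probability measure. Any Borel action is continuous for a suitable zero-dimensional Polish topology \cite[\S 13]{K}, so $E$ is tight.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:compressible}]
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are clear. If $E'$ is a relation as in (3), then $E\cong E'\times I_\N$ by (B1), and (1) follows from Proposition \ref{p:compressible} and Lemma \ref{l:absorb}. For the last assertion, take $E=E_\infty\times I_\N$.
\end{proof}

\begin{cor}
For every countably infinite group $\Gamma$, the relations $E^{\mathrm{free}}(\Gamma)$ and $E^{\mathrm{ap}}(\Gamma)$ have minimal Cantor realizations.
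\end{cor}

\begin{proof}
Both relations are aperiodic and preserve a Bernoulli measure, so they are not smooth. For the first one, combine Theorem \ref{t:main} with the result of \cite{FKSV} quoted in the introduction.

Let $E=E^{\mathrm{ap}}(\Gamma)$, and let $S_k$ be finite symmetric sets, containing the identity, that increase to $\Gamma$. Let $A_k$ be the set of points whose $\langle S_k\rangle$-orbit is infinite. For $x\in A_k$ and $r\ge1$, the set $S_k^rx$ has more than $r$ elements. Fix $k$. Borel graphs of bounded degree have finite Borel colorings \cite{KST}, so there is a Borel map $c_r\colon A_k\to\{1,\dots,N_r\}$ that is injective on each set $S_k^rx$. Put $c_r=0$ outside $A_k$.

Consider the shift on $\big(2^\N\times\prod_r\{0,\dots,N_r\}\big)^\Gamma$, and write $c_r(z)$ for the $r$-th color of a point $z$ at the identity. Let $Q_k$ be the set of those $z$ such that:
\begin{itemize}
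\item $c_1$ is not identically zero on the orbit of $z$;
\item if $z'$ is in this orbit and $c_1(z')\ne0$, then $c_r$ takes more than $r$ values on $S_k^rz'$ for every $r$.
\end{itemize}
The first condition is open and the second is closed. So $Q_k$ is a zero-dimensional locally compact $\Gamma$-space, and its orbits are infinite. The colorings give an equivariant Borel embedding of the saturation of $A_k$ into $Q_k$.

Outside all these saturations, $E$ is an increasing union of finite relations. Call this hyperfinite part $E'$, and let $E''$ be the orbit relation on $\bigsqcup Q_k$. Then $E$ is isomorphic to the restriction of $E'\oplus E''$ to an invariant Borel set. The converse also holds, since every aperiodic Borel $\Gamma$-action embeds in the shift on $(2^\N)^\Gamma$. By the Schr\"oder--Bernstein argument and Lemma \ref{l:absorb},
\[E\cong E'\oplus E''\cong(E'\oplus E_t)\oplus E''.\]
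The first summand is realized on the Cantor space by the hyperfinite case \cite{FKSV}, so Theorem \ref{t:main} applies.
\end{proof}

\begin{cor}\label{c:dimension}
The orbit relation of a free continuous action of an infinite group $\Gamma$ on a nonempty finite-dimensional compact metrizable space $M$ has a minimal Cantor realization.
\end{cor}

\begin{proof}
By \cite[Theorem 3.8]{S}, $M$ has a countable basis $\mathcal U$ of open sets whose boundaries each meet every orbit in at most $\dim M$ points. The orbit relation $E$ is thus smooth on the saturation $B$ of these boundaries. It is not smooth on $M$ \cite[Proposition 3.2.3]{FKSV}, hence not on $M\setminus B$.

Let $Z\subseteq M\times2^{\Gamma\times\mathcal U}$ be the closure of the set of points $\big(x,(1_U(\gamma^{-1}x))_{\gamma,U}\big)$ with $x\notin B$. On $Z$ the second coordinate determines the first, so $Z$ is zero-dimensional. The projection $Z\to M$ is equivariant, and bijective over $M\setminus B$. By freeness it is injective on orbits, so the orbit relation of $Z$ is smooth over $B$. Smooth aperiodic relations are compressible and hyperfinite. Lemma \ref{l:absorb} now shows that $Z$ realizes $E$, and Theorem \ref{t:main} applies.
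\end{proof}

\begin{remark}
Truth-table equivalence on $2^\N$ is non-smooth and compressible. Each pair of total functionals contributes a homeomorphism between two compact sets, and these generate the relation. By Theorem \ref{t:compressible}, it is realized by a minimal subshift of $2^{\F_2}$. Turing reductions are only defined on $G_\delta$ sets, so the same argument does not apply to Turing equivalence. For that relation, the theorem reduces the existence of a Cantor realization to the bireducibility question in (3).
\end{remark}

The main question left open is whether dimension matters: does an aperiodic CBER realized on some compact metrizable space always have a realization on the Cantor space? By Theorem \ref{t:main}, a positive answer would automatically give a minimal realization. The proof of Corollary \ref{c:dimension} needs boundaries on which the relation is negligible. We do not know how to do without them, nor how to control the action of stabilizers above them when the action is not free.

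\end{document}
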